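\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator*{\avg}{avg}

\title{\textbf{Nondeterministic Graph Parameter Testing,\\ One Vertex at a Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karpinski and Mark\'o that bounds the sample complexity of a nondeterministically testable graph parameter in terms of that of its witness. The proof uses no regularity lemma, cut norm or graph limit, and quotes only Hoeffding's inequality. It replaces the triple exponential bound by a polynomial one, and it applies equally to uniform hypergraphs.
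\end{abstract}

\section{Introduction}

This paper concerns graph parameters that can be estimated from a few random vertices. We give an elementary explanation of the fact that this class is closed under maximizing over edge colorings.

A \emph{graph parameter} is a non-negative, isomorphism-invariant function of simple graphs. A \emph{$k$-colored digraph} assigns a color from $[k]=\{1,\dots,k\}$ to every ordered pair of distinct vertices, where $k\ge2$. Parameters of such objects are defined in the same way. If $G$ is a graph or a colored digraph, then $G[S]$ is its restriction to the vertex set $S$, and $\G(q,G)$ is its restriction to a uniformly random set of $q$ vertices.

\begin{definition}
A parameter $f$ is \emph{testable} if for every $\eps>0$ there is a positive integer $q_0$ such that
\[
\PP\big(|f(G)-f(\G(q,G))|>\eps\big)<\eps
\qquad\text{whenever } q_0\le q\le |V(G)|.
\]
The least such $q_0$ is the \emph{sample complexity} $q_f(\eps)$.
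\end{definition}

We keep the convention of \cite{KM} that a sample complexity at error $\eps$ is taken to be at least $1/\eps$. The next notion is due to Lov\'asz and Vesztergombi \cite{LV}.

\begin{definition}
Let $m\le k$. The \emph{shadow} of a $k$-colored digraph $\GG$ is the simple graph $G$ in which $uv$ is an edge exactly when at least one of $(u,v)$ and $(v,u)$ has a color in $[m]$. We then call $\GG$ a \emph{$(k,m)$-coloring} of $G$. A graph parameter $f$ is \emph{nondeterministically testable} if there are $k$, $m$ and a testable parameter $g$ of $k$-colored digraphs, the \emph{witness}, such that for every $G$
\[
f(G)=\max\{\,g(\GG) : \GG \text{ is a $(k,m)$-coloring of } G\,\}.
\]
\end{definition}

\subsection{Previous work}

Lov\'asz and Vesztergombi showed that nondeterminism produces no new testable properties or parameters.

\begin{theorem}[\cite{LV}]
Nondeterministically testable graph parameters are testable.
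\end{theorem}

Their proof passes to graph limits and gives no bound on $q_f$. Gishboliner and Shapira \cite{GS} obtained a tower-type bound from Szemer\'edi's regularity lemma. Karpinski and Mark\'o then reduced the tower to the threefold iterated exponential $\exp^{(3)}$.

\begin{theorem}[\cite{KM}]\label{thm:KM}
If $f$ has a witness $g$ on $k$-colored digraphs, then $f$ is testable and $q_f(\eps)\le\exp^{(3)}\big(c\,q_g^2(\eps/2)\big)$, where $c$ depends only on $k$.
\end{theorem}

This inequality is stated in \cite{KM} for all $\eps>0$, but it has to be read with $\eps$ bounded away from $1$. As $\eps$ increases to $1$, so that the estimate may fail almost always, no bound in terms of $k$ and $q_g(\eps/2)$ alone is true (Proposition~\ref{prop:range}). For $\eps>1$ there is nothing to prove.

The proof in \cite{KM} combines a regularity lemma for a refined cut norm, a counting lemma, a transfer of colorings between graphons, and a sampling theorem for dense constraint satisfaction problems going back to \cite{AVKK}. The same authors later treated $r$-uniform hypergraphs \cite{KM2,KM3}, where their bound is a tower of height linear in $r$.

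The closest recent work is that of Carenini and Seth \cite{CS}, who prove that a tester for a graph property yields a distance estimator with polynomial loss. They also have to estimate an optimum over variables attached to pairs of vertices. A counting lemma and a weak regularity argument replace these variables by labels on single vertices, and a subsampling theorem of Bernasconi, Castiglioni, Celli, Farina and Malavolta is then applied. Their method appears adaptable to nondeterministic testing of graphs, with a polynomial bound. The argument below needs none of these three ingredients.

\subsection{Our contribution}

We prove Theorem~\ref{thm:KM} in the following stronger form.

\begin{theorem}\label{thm:main}
For every $k$ there is a constant $c$ with the following property. If $f$ is a nondeterministically testable graph parameter with a witness $g$ on $k$-colored digraphs, then $f$ is testable, and for all $0<\eps<1$
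\[
q_f(\eps)\le c\left(\frac{q_g^3(\eps/2)}{\eps(1-\eps)}\right)^{10}.
\]
\end{theorem}

Thus $q_f(\eps)=O(q_g^{40}(\eps/2))$ on every range $0<\eps\le\eps_0<1$, with a constant that depends only on $k$ and $\eps_0$. This contains Theorem~\ref{thm:KM}. Since $q_f(\eps)\le q_f(2\eps/3)$, we also have $q_f(\eps)=O(q_g^{40}(\eps/3))$ on all of $(0,1]$.

The difficulty is to rule out that a sample has a much better coloring than the whole graph. Earlier effective proofs approximate such a coloring by an object of bounded complexity and carry that object over to the graph. We compare samples of consecutive sizes instead. Keep an optimal coloring of $j$ random vertices, add one more vertex, and color its edges as well as possible. Choosing these colors is a \emph{vertex} coloring problem, so by induction its value can be read off from a small set $T$ of old vertices. As $T$ has few colorings, a union bound shows that a new vertex does almost as well against $T$ as an old one. The resulting losses are summable over $j$.

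Several of these steps have precedents for problems with variables on vertices, such as Max-Cut. The union bound over all colorings of a small subsample is used by Goldreich, Goldwasser and Ron \cite{GGR}. Greedy insertion of vertices in random order is the method of Mathieu and Schudy \cite{MS}, whose rate $q^{-1/4}$ reappears as the case $r=1$ of Lemma~\ref{lem:sampling}. Bei and Wu \cite{BW} and Bender and Krauthgamer \cite{BK} compare the two optima through best responses of single vertices, and \cite{BW} also sums the losses over a sequence of sample sizes. What we add is a recursion in which the best response of a vertex is an instance of the same problem, one rank lower. This is what lets us handle variables on edges and hyperedges without regularity.

\subsection{Outline of the paper}

Section~\ref{sec:sampling} proves a sampling lemma for labeling problems, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. These two sections contain the whole proof. Section~\ref{sec:weak} records what it gives for hypergraphs and for weak nondeterminism. Section~\ref{sec:range} shows that some dependence on $1-\eps$ is unavoidable.

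\section{Labeling problems and sampling lemmas}\label{sec:sampling}

We write $\avg$ for the uniform average and $S+v$ for $S\cup\{v\}$. The only result we quote is Hoeffding's inequality for sampling without replacement \cite[(4.16) and Theorem~4]{H}. It states that if $U$ is finite, $h\colon U\to[0,1]$, and $R$ is a uniformly random subset of $U$ of a fixed size at least $\ell\ge1$, then $Z_h=\avg_R h-\avg_U h$ satisfies $\E e^{\lambda Z_h}\le e^{\lambda^2/(8\ell)}$ for all real $\lambda$. We use it through a standard consequence.

\begin{lemma}\label{lem:split}
Let $U$ be split uniformly at random into two parts $R$ and $R'$ of fixed sizes, both at least $\ell\ge1$. For any nonempty family of at most $N$ functions $h\colon U\to[0,1]$, where $N\ge2$,
\[
\E\max_h\Big(\avg_R h-\avg_{R'}h\Big)\le\sqrt{\frac{2\ln N}{\ell}}.
\]
\end{lemma}

\begin{proof}
For $\lambda>0$, Jensen's inequality gives $\exp(\lambda\,\E\max_h Z_h)\le\sum_h\E e^{\lambda Z_h}\le Ne^{\lambda^2/(8\ell)}$. Taking $\lambda=\sqrt{8\ell\ln N}$ we get $\E\max_h Z_h\le\sqrt{(\ln N)/(2\ell)}$. Add the same bound for $R'$ and the functions $1-h$.
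\end{proof}

Fix an integer $K\ge2$. An \emph{$r$-labeling} of a finite set $S$ assigns a label from $[K]$ to every subset of $S$ with at most $r$ elements. For $r\ge0$ this includes the empty set, and a set of size $t$ has at most $K^{(t+1)^r}$ labelings. We also allow $r=-1$, when there is just one labeling, which labels nothing. The restriction of a labeling $x$ to the subsets of $A$ is denoted by $x|_A$.

\begin{definition}
Let $r\ge-1$ and $s\ge0$. An \emph{$(r,s)$-problem} on a set $V$ of $n$ vertices specifies a payoff $\phi(A,x)\in[0,1]$ for every $s$-set $A\subseteq V$ and every $r$-labeling $x$ of $A$. For $S\subseteq V$ with $|S|\ge s$, and for $s\le j\le n$, put
\[
\opt(S)=\max_x\ \avg_{A\in\binom Ss}\phi(A,x|_A),
\qquad
a_j=\avg_{S\in\binom Vj}\opt(S),
\]
where $x$ runs over the $r$-labelings of $S$. For $q\ge s$, let $\gamma_r(s,q)$ be the supremum of $a_q-a_n=a_q-\opt(V)$ over all $(r,s)$-problems on any number $n\ge q$ of vertices.
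\end{definition}

So $\gamma_r(s,q)\le1$ bounds the expected advantage of a sample over the whole set. It is $0$ if $r=-1$, as there is nothing to optimize. It is also $0$ if $s=0$, as $\opt(S)$ then does not depend on $S$. The next lemma is the main step of the paper.

\begin{lemma}\label{lem:step}
Let $r\ge0$ and $1\le s\le t<j<n$. Every $(r,s)$-problem on $n$ vertices satisfies
\[
a_j-a_{j+1}\le\frac{s}{j+1}\big(\delta+\gamma_{r-1}(s-1,t)\big),
\qquad\text{where}\quad
\delta=\sqrt{\frac{2(t+1)^r\ln K}{\min\{j-t,\,n-j\}}}.
\]
\end{lemma}

\begin{proof}
For a labeling $x$ of a set $T$ and a vertex $v\notin T$, define the value of the \emph{best response} of $v$ by
\[
b(v,T,x)=\max_y\ \avg_{B\in\binom T{s-1}}\phi(B+v,\,y|_{B+v}),
\]
where $y$ runs over the labelings of $T+v$ that extend $x$. For every $j$-set $S$ fix a labeling $x_S$ attaining $\opt(S)$. Now choose, each uniformly at random, a $j$-set $S\subseteq V$, a $t$-set $T\subseteq S$, an old vertex $u\in S\setminus T$, and a new vertex $v\in V\setminus S$.

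A fraction $s/(j+1)$ of the $s$-subsets of $S+v$ contain $v$. Extending $x_S$ by a best response therefore gives
\[
\opt(S+v)\ge\Big(1-\frac s{j+1}\Big)\opt(S)+\frac s{j+1}\,b(v,S,x_S).
\]
Since $S+v$ is a uniform $(j+1)$-set, we get $a_j-a_{j+1}\le\frac s{j+1}\big(a_j-\E\,b(v,S,x_S)\big)$. The lemma thus follows from the three inequalities
\begin{align}
a_j&\le\E\,b(u,T,x_S|_T)\label{eq:old}\\
&\le\E\,b(v,T,x_S|_T)+\delta\label{eq:swap}\\
&\le\E\,b(v,S,x_S)+\delta+\gamma_{r-1}(s-1,t).\label{eq:link}
\end{align}

For \eqref{eq:old}, condition on $S$. One response available to $u$ is $x_S|_{T+u}$. If $B$ is a uniform $(s-1)$-subset of $T$, then $B+u$ is a uniform $s$-subset of $S$. So this response has expected value $\opt(S)$.

For \eqref{eq:swap}, condition on $T$. Then $S\setminus T$ and $V\setminus S$ form a uniformly random split of $V\setminus T$ into parts of sizes $j-t$ and $n-j$, and $u$ and $v$ are uniform in these parts. Whatever $S$ is, $b(\cdot,T,x_S|_T)$ belongs to the family of functions $b(\cdot,T,x)$ on $V\setminus T$, where $x$ runs over the labelings of $T$. This family depends only on $T$ and has at most $K^{(t+1)^r}$ members, so Lemma~\ref{lem:split} applies.

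For \eqref{eq:link}, condition on $S$ and $v$. To extend $x_S$ to $S+v$ is to label the sets $e+v$ with $e\subseteq S$ and $|e|\le r-1$, that is, to choose an $(r-1)$-labeling $z$ of $S$. The payoff of $B+v$ then depends only on $B$ and $z|_B$. These payoffs form an $(r-1,s-1)$-problem on $S$, whose optimum on $T$ is $b(v,T,x_S|_T)$ and whose optimum on $S$ is $b(v,S,x_S)$. As $T$ is a uniform $t$-subset of $S$, the inequality holds by the definition of $\gamma_{r-1}$.
\end{proof}

It remains to choose $t$ and sum over $j$. Put $d_{-1}=1$ and $d_r=r\,d_{r-1}+2$, so that $d_0=2$, $d_1=4$ and $d_2=10$.

\begin{lemma}[Sampling lemma]\label{lem:sampling}
For every $r\ge0$ there is $C_r\ge1$, depending only on $r$ and $K$, such that
\[
\gamma_r(s,q)\le C_r\,s^{r+1}q^{-1/d_r}\qquad\text{for all } q\ge s\ge1.
\]
\end{lemma}

\begin{proof}
We use induction on $r$, starting from $\gamma_{-1}=0$ and $C_{-1}=0$. Write $d=d_r$ and $\alpha=d_{r-1}/d$, and note that $\alpha\le1/2$ and $r\alpha-1=-2/d$. We will take $C_r\ge16$, so the claim is trivial unless $q\ge16s$, which we assume.

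Consider an $(r,s)$-problem on $n\ge q$ vertices. For $q\le j<n$ let $i=\min\{j,n-j\}$ and $t=s+\lfloor i^\alpha\rfloor$. Then $i^\alpha\le t\le s+\sqrt j\le j/2$ and $t+1\le3s\,i^\alpha$. Hence the two terms in Lemma~\ref{lem:step} satisfy
\begin{gather*}
\delta\le\sqrt{\frac{2(3s\,i^\alpha)^r\ln K}{i/2}}=2\sqrt{(3s)^r\ln K}\;i^{-1/d},\\
\gamma_{r-1}(s-1,t)\le C_{r-1}\,s^r\,t^{-1/d_{r-1}}\le C_{r-1}\,s^r\,i^{-1/d}.
\end{gather*}
With $C=C_{r-1}+2\sqrt{3^r\ln K}$ this gives $a_j-a_{j+1}\le C s^{r+1}i^{-1/d}/\max\{i,q\}$. Each value of $i$ arises from at most two values of $j$, so
\[
a_q-a_n\le2Cs^{r+1}\Big(\frac1q\sum_{i=1}^{q}i^{-1/d}+\sum_{i>q}i^{-1-1/d}\Big)
\le2C(2+d)\,s^{r+1}q^{-1/d}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $s=q_g(\eps/2)$ and $K=k^2$, let $C_2$ be the constant of Lemma~\ref{lem:sampling}, and let
\[
q\ge\left(\frac{2C_2\,s^3}{\eps(1-\eps)}\right)^{10}.
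\]
In particular $q\ge s$. Fix a graph $G$ on a set $V$ of at least $q$ vertices, and let $Q$ be a uniform $q$-subset of $V$. By a coloring we mean a $(k,m)$-coloring.

The lower bound on $f(G[Q])$ is immediate, as in \cite{KM}. Take a coloring $\GG$ of $G$ with $g(\GG)=f(G)$. Then $f(G[Q])\ge g(\GG[Q])$, so the testability of $g$ gives
\begin{equation}\label{eq:lower}
\PP\big(f(G[Q])<f(G)-\eps\big)<\eps/2.
\end{equation}

For the upper bound we define a $(2,s)$-problem on $V$. Each pair $\{u,v\}$ admits between $1$ and $K$ ways of coloring $(u,v)$ and $(v,u)$ consistently with $G$. Fix a surjection from $[K]$ onto these ways. Then every $2$-labeling $x$ of a set $S\subseteq V$ describes a coloring $\GG_x$ of $G[S]$, and every coloring of $G[S]$ arises in this way. We ignore the labels of singletons, and use the label of the empty set to offer a fixed payoff:
\[
\phi(A,x)=
\begin{cases}
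\eps/2&\text{if }x(\emptyset)=1,\\
1&\text{if }x(\emptyset)\ne1\text{ and }g(\GG_x)>f(G)+\eps/2,\\
0&\text{otherwise.}
\end{cases}
\]
For every $S\subseteq V$ with $|S|\ge s$ we then have
\[
\opt(S)=\max\Big\{\eps/2,\ \max_{\FF}\,\PP\big(g(\G(s,\FF))>f(G)+\eps/2\big)\Big\},
\]
where $\FF$ runs over the colorings of $G[S]$.

By the choice of $s$, the value $g(\G(s,\FF))$ is within $\eps/2$ of $g(\FF)$ with probability greater than $1-\eps/2$. This has two consequences. First, $\opt(V)=\eps/2$, because every coloring $\FF$ of $G$ has $g(\FF)\le f(G)$. Second, if $f(G[Q])>f(G)+\eps$, then a coloring attaining $f(G[Q])$ shows that $\opt(Q)>1-\eps/2$. The random variable $\opt(Q)-\opt(V)$ is non-negative, so Markov's inequality and Lemma~\ref{lem:sampling} give
\begin{equation}\label{eq:upper}
\PP\big(f(G[Q])>f(G)+\eps\big)
\le\frac{\E\opt(Q)-\opt(V)}{1-\eps}
\le\frac{C_2\,s^3q^{-1/10}}{1-\eps}\le\frac\eps2.
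\end{equation}
Adding \eqref{eq:lower} and \eqref{eq:upper} proves the theorem. \qed

\section{Hypergraphs and weak nondeterminism}\label{sec:weak}

For $r$-uniform hypergraphs, a $(k,m)$-coloring assigns a color from $[k]$ to every ordered $r$-tuple of distinct vertices, so that an $r$-set is an edge exactly when one of its orderings has a color in $[m]$. The other definitions are unchanged. The tower of \cite{KM3} can also be replaced by a polynomial.

\begin{corollary}
Let $f$ be a nondeterministically testable parameter of $r$-uniform hypergraphs, with a witness $g$ that uses $k$ colors. There is $c$, depending only on $r$ and $k$, such that for $0<\eps<1$
\[
q_f(\eps)\le c\left(\frac{q_g^{r+1}(\eps/2)}{\eps(1-\eps)}\right)^{d_r}.
\]
\end{corollary}

\begin{proof}
Repeat Section~\ref{sec:proof} with $K=k^{r!}$, letting the label of an $r$-set describe the colors of its orderings. This gives an $(r,s)$-problem, and the numerator in \eqref{eq:upper} is at most $C_r s^{r+1}q^{-1/d_r}$.
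\end{proof}

In the \emph{weak} nondeterminism of \cite{KM}, the maximum defining $f(G)$ is taken over fewer colorings. Each is given by a map $V(G)\to[k]$ and a rule. The rule determines the color of an $r$-tuple, out of at most $2k^r$ colors, from the images of its vertices and from whether it is an edge. The bound obtained in \cite{KM} for this case is $\exp(c\,q_g(\eps/8))$.

\begin{corollary}
Let $f$ be a weakly nondeterministically testable parameter of $r$-uniform hypergraphs, with $k$ vertex classes and witness $g$. There is $c$, depending only on $r$ and $k$, such that for $0<\eps<1$
\[
q_f(\eps)\le c\left(\frac{q_g^{2}(\eps/2)}{\eps(1-\eps)}\right)^{4}.
\]
\end{corollary}

\begin{proof}
Repeat Section~\ref{sec:proof}, letting the label of a singleton describe its class, and letting the label of the empty set select either the fixed payoff or a rule. The number of rules is bounded in terms of $r$ and $k$. This gives a $(1,s)$-problem, and the numerator in \eqref{eq:upper} is at most $C_1s^2q^{-1/4}$.
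\end{proof}

\section{Errors close to one}\label{sec:range}

Here we justify the comment after Theorem~\ref{thm:KM}. The proofs above do not depend on this section.

\begin{proposition}\label{prop:range}
For every sufficiently large odd $q$ there are $\eps\in(0,1)$ and a graph parameter $f$ with a witness $g$, where $(k,m)=(8,4)$, such that $q_g(\eps/2)\le5$ and $q_f(\eps)>q$.
\end{proposition}

\begin{proof}
Put $M=q^4$, $\eps=1-1/(2M)$ and $\eta=\eps/2$. Let $G$ be a disjoint union of $M$ equal cliques with $n$ vertices in total, where $n$ is large in terms of $q$. Asymptotic notation refers to $n\to\infty$.

Read a color as three bits, the first of which tells whether it lies in $[4]$. The shadow does not constrain the other two. Write $u\to v$ if the second bit is $1$ on $(u,v)$ and $0$ on $(v,u)$, and call $(u,v)$ red or blue according to the third bit.

A colored digraph on $j\ge5$ vertices is a \emph{chain} if its vertices can be listed as $v_1,\dots,v_j$ with $v_a\to v_b$ for all $a<b$, except possibly for $(a,b)=(1,2)$ and $(j-1,j)$. The list is unique up to swaps within these two pairs. A chain is \emph{good} if exactly one of $(v_1,v_3)$ and $(v_2,v_3)$ is red and $v_{j-1}v_j$ is not an edge of the shadow. A colored digraph is \emph{special} if its vertices can be numbered $1,\dots,q$ so that the shadow has no edge except possibly $\{1,2\}$, and for all $a<b$ we have $a\to b$, with $(a,b)$ red exactly when $a$ is odd. We need three estimates, in which $5\le j\le q$.

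\smallskip
(a) \emph{If $\FF$ is special, then $\G(j,\FF)$ is good with probability greater than $1-\eta$.}
The sample is a chain whose last two vertices are nonadjacent. Given $v_3=\ell+1$, the pair $\{v_1,v_2\}$ is uniform in $[\ell]$. It has mixed parity with probability $\lfloor\ell^2/4\rfloor/\binom\ell2\ge\frac12+\frac1{2q}>1-\eta$.

\smallskip
(b) \emph{If $\GG$ is a coloring of $G$, then $\G(j,\GG)$ is good with probability less than $\eta$.}
Group the $j$-vertex chains in $\GG$ by $\{v_1,\dots,v_{j-2}\}$. Within a group, the last pair runs over all pairs of some set $L$, and at most $(1-1/M)|L|^2/2$ of these are nonadjacent. So at most $(1-1/M)\binom nj+O(n^{j-1})$ chains end in a nonadjacent pair. Group those by $\{v_3,\dots,v_j\}$. Within a group, the first pair runs over all pairs of some set $L$, and at most $|L|^2/4$ choices are good. The probability is thus at most $\frac12(1-1/M)+o(1)<\eta$.

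\smallskip
(c) \emph{If $\HH$ has at least $n$ vertices, then $\G(q,\HH)$ is special with probability less than $\eta^2$.}
Write $q=2p+1$. A $q$-set has at most one sink, meaning a vertex that receives arrows from all the others. A vertex receiving $\rho$ red and $\beta$ blue arrows in $\HH$ is the sink of $\binom{\rho+\beta}{2p}$ such sets. The number of special ones among them is at most
\[
\binom\rho p\binom\beta p\le4^{-p}\binom{2p}p\frac{(\rho+\beta)^{2p}}{(2p)!}.
\]
The probability is thus at most $4^{-p}\binom{2p}p+o(1)$, which is less than $\eta^2$ for large $q$.

\smallskip
For a colored digraph $\HH$ on $N$ vertices define
\[
g(\HH)=
\begin{cases}
3\eta&\text{if $\HH$ is special},\\
2\eta&\text{if $N<q$ and $\HH$ is a good chain},\\
2\eta&\text{if $q<N<n$ and }\PP(\G(q,\HH)\text{ is special})\ge\eta,\\
0&\text{if the shadow of $\HH$ is isomorphic to $G$},\\
\eta&\text{otherwise}.
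\end{cases}
\]
This parameter is constant for $N>n$, so it is testable. To see that $q_g(\eta)\le5$, let $5\le j<N$, and say that a $j$-vertex sample of $\HH$ \emph{fails} if its value differs from $g(\HH)$ by more than $\eta$. If $g(\HH)=2\eta$, no sample fails. If $g(\HH)=3\eta$, the failure probability is below $\eta$ by (a). If $g(\HH)=\eta$, only special samples fail, and they have probability below $\eta$ by the definition of $g$ or by (c). If $g(\HH)=0$ and $j<q$, use (b). If $g(\HH)=0$ and $j\ge q$, then a random $q$-subset of a failing sample is special with probability at least $\eta$, so by (c) the failure probability is below $\eta^2/\eta=\eta$.

Let $f$ be the parameter with witness $g$. Then $f(G)=0$, whereas $f(F)=3\eta>\eps$ for every $q$-vertex graph $F$ with at most one edge. The sample $\G(q,G)$ has two or more edges with probability at most $q^4/(8M^2)+o(1)<1-\eps$. Hence $q_f(\eps)>q$.
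\end{proof}

\section{Further research}

We have not tried to optimize the exponents, and we do not know the least power of $q_g$ that can appear in Theorem~\ref{thm:main}. For labels on vertices, with $s$ and $K$ fixed, the optimal sampling error is of order $q^{-1/2}$ \cite{BW}, while Lemma~\ref{lem:sampling} gives $q^{-1/4}$. It would be interesting to find the true rate for labels on pairs, and to decide whether the exponent $d_r$ has to grow with $r$ at all.

\end{document}
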